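\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Zbar}{\overline{\Z}_p}

\begin{document}
\title[Kurihara numbers and maximal minors]{On Kurihara numbers, maximal minors, and the main conjecture for modular forms}
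\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11F67 (Secondary)}
\keywords{Iwasawa main conjecture, Kato's Euler system, Kurihara numbers, modular symbols}
\begin{abstract}
Kim, Kim, and Sun showed that a single non-zero Kurihara number implies Kato's main conjecture for a newform of weight two at a good prime. We give a short proof, under fewer assumptions, which uses neither Kolyvagin systems nor any known bound on Selmer groups. Iwasawa cohomology is computed by a matrix, Kato's class is a multiple of the vector of its maximal minors, and the Kurihara number shows that the multiplier is a unit.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Kurihara \cite{Kur} introduced certain finite sums $\widetilde{\delta}_n$ of modular symbols modulo $p$. C.-H.~Kim, M.~Kim, and H.-S.~Sun \cite{KKS} proved that the non-vanishing of one of them gives the equality in Kato's main conjecture. They show that Kato's Kolyvagin system is primitive, pass to the $\Lambda$-adic system following B\"uy\"ukboduk \cite{Buy}, and then apply \cite[Theorem 5.3.10]{MR}. Most of the difficulty lies in this last theorem of Mazur and Rubin. It rests on the finite-singular relations for derivative classes, the connectedness of the graph of core vertices, a structure theorem for Selmer groups, and a specialization argument.

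The later proofs and refinements for elliptic curves by Sakamoto \cite{Sak}, Kim \cite{Kim}, and Castella--Sano \cite{CS} also rely on the structure theory of Kolyvagin systems. The main conjecture itself is now known for many forms with trivial character, by much deeper methods; see for instance \cite[Theorem C]{Xu} and \cite{CLW}.

In this article we replace the theory of Kolyvagin systems by one computation with the reciprocity law for the Brauer group of $\Q$, together with Cramer's rule. Both divisibilities in the main conjecture come out at the same time. As in \cite{KKS}, we take as given Kato's classes, his explicit reciprocity law, Rohrlich's non-vanishing theorem, and standard facts on modular curves and Galois cohomology. We do not use Kato's divisibility.

Two lines of earlier work are close to ours. First, the vectors of maximal minors used below are the Euler systems that Burns and Sano \cite{BS} obtain from determinants of cohomology. That Kato's Euler system is a multiple of this one (Theorem \ref{thm:div}) is known under large image hypotheses, by Bullach--Burns \cite[Theorem 9.4]{BB} for elliptic curves and by Sakamoto--Kurihara \cite{SK} in a general setting. Their proofs depend on Kolyvagin's derivative method.

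Second, Xu \cite{Xu} bounds the $\mu$-invariant in the non-equivariant main conjecture by deforming along tame characters, whose first-order effect is made generic by putting commutators into Frobenius elements. He attributes this idea to a manuscript of OpenAI and to Fan--Wan \cite[\S1.5 and \S1.7]{Xu}, and he uses Rubin's bound at the height one primes not above $p$. Our \S\ref{sec:div} is a version of that method. It works over group rings and at every height one prime, which is what the equality requires. It is short because the Galois image contains $-1$, and because a compactness argument in the style of Taylor--Wiles \cite{TW} replaces estimates at finite level.

\subsection{The statement}
Let $p>2$ be a prime and fix an isomorphism $\mathbb{C}\simeq\overline{\Q}_p$. Let $f=\sum a_nq^n\in S_2(\Gamma_1(N),\psi)$ be a newform with $p\nmid N$, and let $\fbar$ be its complex conjugate. Write $\cO$ for the ring of integers of the Hecke field of $f$ over $\Q_p$, $\lambda$ for a uniformizer, and $\F=\cO/\lambda$. Let $\overline{\rho}$ be the residual representation of $f$, of prime-to-$p$ conductor $N(\overline{\rho})$.

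Put $\omega_f=2\pi if(z)dz$. The canonical period $\Omega^+_f$ generates the $\cO$-module spanned by the integrals of $\omega_f$ over $\rH_1(X_1(N),\Z)^+$. When $\overline{\rho}$ is absolutely irreducible, the modular symbols
\[
[r]^+=\frac{1}{2\Omega_f^+}\left(\int_{i\infty}^{r}\omega_f+\int_{i\infty}^{-r}\omega_f\right)\qquad(r\in\Q)
\]
lie in $\cO$. A \textbf{Kolyvagin prime} is a prime $\ell\nmid Np$ with $\ell\equiv\psi(\ell)\equiv1$ and $a_\ell\equiv2\pmod\lambda$. For such an $\ell$, choose a primitive root $\eta_\ell$ and let $\log_\ell:(\Z/\ell\Z)^\times\to\F_p$ be the logarithm to the base $\eta_\ell$, reduced modulo $p$. Write $\sigma_a$ for the automorphism $\zeta\mapsto\zeta^a$ of a cyclotomic field. For a square-free product $n$ of Kolyvagin primes, the \textbf{Kurihara number} and the \textbf{derivative operator} are
\[
\widetilde{\delta}_n=\sum_{a\in(\Z/n\Z)^\times}\left[\frac an\right]^+\prod_{\ell\mid n}\log_\ell(a)\in\F,
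\qquad
D_n=\prod_{\ell\mid n}D_\ell,\quad D_\ell=\sum_{i=0}^{\ell-2}i\sigma_{\eta_\ell}^i,
\]
where $\sigma_{\eta_\ell}\in\Gal(\Q(\mu_\ell)/\Q)\subseteq\Gal(\Q(\mu_n)/\Q)$. Let $\Q(n)$ be the maximal $p$-extension of $\Q$ in $\Q(\mu_n)$. Let $T=T_{\fbar}(1)$ and let $z_{\Q(n)}\in\rH^1(\Q(n),T)$ be Kato's class; see \S\ref{subsec:notation} and \S\ref{subsec:normal}.

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that
\begin{itemize}
\item[(NA$'$)] $a_p\not\equiv\psi(p)\pmod\lambda$;
\item[(Im)] a conjugate of $\mathrm{SL}_2(\F_p)$ lies in the image of $\overline{\rho}$;
\item[(Tam)] $N=N(\overline{\rho})$.
\end{itemize}
If $\widetilde{\delta}_n\neq0$ for a square-free product $n$ of Kolyvagin primes, then
\begin{enumerate}
\item $D_nz_{\Q(n)}\notin\lambda\rH^1(\Q(n),T)$, and
\item Kato's main conjecture (Conjecture \ref{conj:kato}) is true for $f$ over the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$.
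\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{KKS}, which also assumes $a_p\not\equiv1\pmod\lambda$ and a condition ($N$-imp) on the Euler factors at $N$. The latter is needed only to rewrite (1) in the normalization used there; see Remark \ref{rem:imprimitive}.

\subsection{The idea of the proof and the organization}
We fix $n$ throughout, and let $\nu$ be the number of its prime factors. Let $\Lambda_n$ be the Iwasawa algebra of $\Q(n)\Q_\infty/\Q$ and $\fm$ its maximal ideal.

In \S\ref{sec:setup}, we describe Iwasawa cohomology as the kernel and cokernel of a $d\times(d+1)$ matrix with entries in $\fm$. Every Kolyvagin prime contributes a row, so the vector $\Delta_n$ of maximal minors vanishes modulo $\fm^\nu$. In \S\ref{sec:kato}, we recall Kato's class $z_n$, which is another vector in the kernel.

In \S\ref{sec:kurihara}, we prove (1), which forces $z_n\not\equiv0\pmod{\fm^{\nu+1}}$. In \S\ref{sec:div}, we prove that $z_n=\alpha\Delta_n$ for some $\alpha\in\Lambda_n$. The proof ends in \S\ref{sec:proof} with the implications
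\[
\widetilde{\delta}_n\neq0\ \Rightarrow\ z_n\not\equiv0\ (\mathrm{mod}\ \fm^{\nu+1})\ \Rightarrow\ \alpha\in\Lambda_n^\times\ \Rightarrow\ \Lambda_1z_1=\Lambda_1\Delta_1,
\]
and the last equality is the main conjecture.

\section{Setup and the use of the conditions in Theorem \ref{thm:main}}\label{sec:setup}
The three conditions of Theorem \ref{thm:main} are in force from now on.

\subsection{Galois representations and Iwasawa algebras}\label{subsec:notation}
As in \cite[\S6.3 and \S8.3]{Kato}, let $V_{\fbar}$ be the quotient of $\rH^1(Y_1(N),\cO)[1/p]$ attached to $\fbar$, and let $T_{\fbar}$ be the image of $\rH^1(Y_1(N),\cO)$ in it. Put $T=T_{\fbar}(1)$ and $\overline{T}=T/\lambda T$. In the cohomological convention, $\overline{T}$ is the dual of $\overline{\rho}$.

Let $m$ be square-free and prime to $Np$. Put $G_m=\Gal(\Q(m)/\Q)=\prod_{\ell\mid m}G_\ell$, $\Lambda=\cO\llbracket\Gal(\Q_\infty/\Q)\rrbracket$, and $\Lambda_m=\Lambda[G_m]$. The ring $\Lambda_m$ is local and Cohen--Macaulay of dimension two. For a module-finite $\Lambda_m$-algebra $B$, put
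\[
T_B=T\otimes_{\cO}B,\qquad T_B^*=\mathrm{Hom}_B(T_B,B(1)),
\]
where $G_\Q$ acts on the factor $B$ of $T_B$ by the inverse of $G_\Q\to\Lambda_m^\times$. For a prime $\ell\nmid Npm$ with arithmetic Frobenius $\Fr_\ell$, put
\[
P_\ell=\det\left(1-\Fr_\ell\mid T_{\Lambda_m}(-1)\right)=1-a_\ell\ell^{-1}\sigma_\ell^{-1}+\psi(\ell)\ell^{-1}\sigma_\ell^{-2}\in\Lambda_m .
\]
Its image in $\Lambda$ is non-zero, since $\sigma_\ell$ has infinite order. It is a non-unit if $\ell$ is a Kolyvagin prime.

\subsection{Consequences of the conditions}
Let $G'=\Gal(\overline{\Q}/\Q^{\mathrm{ab}})$.

\begin{lem}\label{lem:conditions} $ $
\begin{enumerate}
\item $\rH^0(\Q_p,T_\F^*)=0$.
\item The image of $G'$ spans $\mathrm{End}_\cO(T)$. Some $\tau\in G'$ of profinite order prime to $p$ acts on $T$ as $-1$.
\item For $q\mid N$ with inertia group $I_q$, we have $T_B^{I_q}=T^{I_q}\otimes_\cO B$.
\end{enumerate}
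\end{lem}
\begin{proof}
(1) We use the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edi}. If $\lambda\mid a_p$, then $T_\F^*$ is irreducible under $G_{\Q_p}$. Otherwise one of its constituents is ramified, and the other is unramified with Frobenius eigenvalue $a_p/\psi(p)$. Now use (NA$'$).

(2) The commutator subgroup of $\mathrm{SL}_2(\F_p)$ contains a quaternion group of order $8$, even for $p=3$. By (Im), the image of $G'$ on $\overline{T}$ is therefore absolutely irreducible and contains $-1$. Burnside's theorem and Nakayama's lemma give the first claim. Let $\tau$ be the prime-to-$p$ part of an element of $G'$ acting on $\overline{T}$ as $-1$. It acts on $T$ as $-1$, because the kernel of $\mathrm{GL}(T)\to\mathrm{GL}(\overline{T})$ is pro-$p$.

(3) Swan conductors are preserved by reduction, so (Tam) says that $\dim\overline{T}^{I_q}=\mathrm{rank}\,T^{I_q}$. Let $g_1,\dots,g_s$ topologically generate the image of $I_q$. The map $(g_i-1)_i:T\to T^s$ then keeps its rank modulo $\lambda$. Hence its cokernel is free, and its kernel commutes with base change.
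\end{proof}

\subsection{Iwasawa cohomology and maximal minors}
Let $j$ be the inclusion of the generic point, and put
\[
C_m(B)=\mathbf{R}\Gamma_{\textrm{\'et}}(\Z[1/pm],j_*T_B),\qquad \rH^i_m(B)=\rH^i(C_m(B)).
\]
Thus $\rH^1_m(B)$ consists of the classes in $\rH^1(\Q,T_B)$ unramified outside $pm$. By Shapiro's lemma, $\rH^i_m(\Lambda_m)$ is the Iwasawa cohomology of $T$ over $\Q(m)\Q_\infty$. In particular $\rH^i_1(\Lambda)$ is Kato's module $\mathbb{H}^i(T)$.

The complex $C_m(B)$ is a cone formed from global and local Galois cochains of $T_B$ and the complexes $[1-\Fr_q:T_B^{I_q}\to T_B^{I_q}]$ for $q\mid N$. All of these are perfect and commute with base change, by \cite[Proposition 1.6.5]{FK} and Lemma \ref{lem:conditions}.(3). Irreducibility and global duality give $\rH^i_m(\F)=0$ for $i\neq1,2$. As $\overline{T}$ is odd, the Euler characteristic formula gives $\dim\rH^1_m(\F)=d_m+1$, where $d_m=\dim\rH^2_m(\F)$. A minimal free model of $C_m(\Lambda_m)$ therefore gives a matrix $M_m$ with entries in the maximal ideal of $\Lambda_m$ such that
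\begin{equation}\label{eq:matrix}
C_m(B)\simeq\left[B^{d_m+1}\xrightarrow{\ M_m\ }B^{d_m}\right]\qquad\text{(degrees $1$ and $2$),}
\end{equation}
functorially in $B$. We identify $\rH^1_m(B)$ with the kernel of $M_m$ over $B$.

For a $d\times(d+1)$ matrix $M$, let $\Delta(M)$ be the vector whose $i$-th entry ($0\leq i\leq d$) is $(-1)^i$ times the minor omitting the $i$-th column. For $d=0$ this means $\Delta(M)=1$. Cramer's rule says that
\begin{equation}\label{eq:cramer}
M\Delta(M)=0,\qquad\text{and}\qquad Mv=0\ \Rightarrow\ \Delta(M)_i\,v=v_i\,\Delta(M)\text{ for all }i.
\end{equation}
Put $\Delta_m=\Delta(M_m)\in\rH^1_m(\Lambda_m)$.

\begin{lem}\label{lem:minors}
Let $m\mid m'$ and $P=\prod_{\ell\mid m'/m}P_\ell\in\Lambda_m$.
\begin{enumerate}
\item The image of $\Delta_{m'}$ in $\rH^1_{m'}(\Lambda_m)$ is $P\Delta_m$ up to a unit.
\item $d_{m'}$ is at least the number of Kolyvagin primes dividing $m'/m$.
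\item If $P$ is a unit, then $C_m(\Lambda_m)\simeq C_{m'}(\Lambda_m)$, and $M_{m'}$ can be chosen to lift $M_m$ compatibly with this identification.
\end{enumerate}
\end{lem}
\begin{proof}
The localization triangle at the primes $\ell\mid m'/m$ represents $C_{m'}(\Lambda_m)$ by a matrix
\[
M'=\begin{pmatrix}M_m&*\\0&E\end{pmatrix},\qquad E=\bigoplus_{\ell\mid m'/m}\left(1-\Fr_\ell\mid T_{\Lambda_m}(-1)\right).
\]
Here $\det E=P$, so $\Delta(M')=(P\Delta_m,0)$. The image of $M_{m'}$ over $\Lambda_m$ is a minimal model of the same complex. Minimal models are unique, so $M'$ is obtained from it by adding an identity block and changing bases. These operations change the class $\Delta$ only by a unit, which gives (1). For (2), note that $\rH^2_{m'}(\F)$ surjects onto the cokernel of $E$ over $\F$. In (3), $E$ is invertible, so $M_m$ is also a minimal model of $C_{m'}(\Lambda_m)$, and we lift its bases to $\Lambda_{m'}$.
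\end{proof}

\section{Kato's Euler system and the main conjecture}\label{sec:kato}
\subsection{Kato's classes}
For a real abelian field $K$ and $z\in\rH^1(K,T)$, let $\exp^*z$ be the dual exponential of $z$ at the place given by $K\subset\mathbb{C}\simeq\overline{\Q}_p$. It lies in the $\fbar$-component of the space of differentials on $X_1(N)$ over $\overline{\Q}_p\simeq\mathbb{C}$. Let $(\exp^*z)^+\in T_{\fbar}^+\otimes_\cO\mathbb{C}$ be the plus part of its Betti class. For integers $a$ and $A\geq1$, let $\delta(a,A)\in T_{\fbar}$ be the image of the Poincar\'e dual of the path from $a/A$ to $i\infty$.

\begin{thm}[{Kato; \cite[(8.1.3), Proposition 8.12, Theorems 6.6 and 9.7]{Kato}}]\label{thm:kato}
Let $c>1$ be prime to $6p$ with $c\equiv1\pmod{AN}$, and put $u_c=c^2(c-\sigma_c)^2$. There are classes $z'_m\in\rH^1_m(\Lambda_m)$, for square-free $m$ prime to $cANp$, such that:
\begin{enumerate}
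\item the image of $z'_{m\ell}$ in $\rH^1_{m\ell}(\Lambda_m)$ is $P_\ell z'_m$;
\item if $z'_K\in\rH^1(K,T)$ is the component of $z'_m$ at a finite layer $K$ of $\Q(m)\Q_\infty/\Q(m)$ and $\chi$ is a character of $\Gal(K/\Q)$, then
\[
\sum_{\sigma\in\Gal(K/\Q)}\chi(\sigma)^{-1}(\exp^*\sigma z'_K)^+=\chi(u_c)\,L^{(Amp)}(f,\chi^{-1},1)\,\delta(a,A)^+ .
\]
\end{enumerate}
Here $L^{(M)}$ omits the Euler factors at the primes dividing $M$.
\end{thm}

These are the corestrictions of the elements ${}_{c,c}z^{(p)}_{mp^r}(\fbar,1,1,a(A),\mathrm{prime}(Amp))$; see also \cite[Example 13.3]{Kato}. Unlike Kato's elements indexed by $\mathrm{SL}_2(\Z)$, they keep the Euler factors at $N$.

\subsection{The normalization}\label{subsec:normal}
We remove the auxiliary factors. For elliptic curves, compare \cite[Theorem 6.1]{Kata}. Put $P_1=1$.

\begin{lem}
We can choose $a$ and $A$, with $A=1$ or $A$ a prime not dividing $nNp$, so that $P_A$ is a unit and $\delta(a,A)^+$ generates $T_{\fbar}^+$.
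\end{lem}
\begin{proof}
The Galois action on $\rH^1(Y_1(N),\cO)/\rH^1(X_1(N),\cO)$ is abelian, so $\rH^1(X_1(N),\cO)$ surjects onto $T_{\fbar}$. The paths from $0$ to $g0$ define a surjection $\Gamma_1(N)\to\rH_1(X_1(N),\Z)$ which kills parabolic elements. Hence, for some $g=\left(\begin{smallmatrix}*&a\\t&A\end{smallmatrix}\right)\in\Gamma_1(N)$ with $t\neq0$, the path from $0$ to $a/A$ gives a generator of $T_{\fbar}^+$. Multiplying $g$ on the right by a power of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, we may move $A$ freely in its class modulo $t$.

Take $s\in G_\Q$ acting on $\mu_{|t|}$ as $\sigma_A$. By Lemma \ref{lem:conditions}.(2), we may assume that $s$ has non-zero trace on $\overline{T}(-1)$. Then $\det(1-s)$ and $\det(1-\tau s)=\det(1+s)$ are not both zero on $\overline{T}(-1)$. By the Chebotarev density theorem, we can thus take $A$ to be a large prime with $P_A$ a unit. Since $\delta(0,1)^+-\delta(a,A)^+$ is a generator, so is one of its two terms.
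\end{proof}

Fix such a pair and put $\gamma=\delta(a,A)^+$. Choose $c>1$ prime to $6n$ with $c\equiv1\pmod{AN}$ and $c\equiv-1\pmod p$, so that $u_c$ is a unit. Define
\[
z_m=(u_cP_A)^{-1}z'_m\in\rH^1_m(\Lambda_m),
\]
with components $z_K$. These classes satisfy the norm relation of Theorem \ref{thm:kato}.(1). Define an $\cO[\Gal(K/\Q)]$-linear map $\Theta:\rH^1(K,T)\to\mathbb{C}[\Gal(K/\Q)]$ by
\[
\sum_\sigma(\exp^*\sigma z)^+\otimes\sigma^{-1}=\gamma\otimes\Theta(z).
\]
Then Theorem \ref{thm:kato}.(2) becomes
\begin{equation}\label{eq:erl}
\chi(\Theta(z_K))=L^{(mp)}(f,\chi^{-1},1).
\end{equation}

Rohrlich \cite{Roh} proved that $L(f,\chi,1)\neq0$ for all but finitely many Dirichlet characters $\chi$ unramified outside $mp$. The omitted Euler factors are non-zero by the Weil bound. So an element of $\Lambda_m$ which kills $z_m$ vanishes at almost all characters of finite order, and is zero by Weierstrass preparation. In other words,
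\begin{equation}\label{eq:ann}
\mathrm{Ann}_{\Lambda_m}(z_m)=0.
\end{equation}

\subsection{The main conjecture \`a la Kato}
Kato's zeta element $\mathbf{z}_{\mathrm{Kato}}$ attached to the generator $\gamma$ is the unique element of $\mathbb{H}^1(T)[1/p]$ satisfying \eqref{eq:erl} for $m=1$ \cite[Theorem 12.5.(1)]{Kato}. Hence $\mathbf{z}_{\mathrm{Kato}}=z_1$. Another generator changes it by a unit of $\cO$.

\begin{conj}[{\cite[Conjecture 12.10]{Kato}}]\label{conj:kato}
The $\Lambda$-modules $\mathbb{H}^1(T)/\Lambda\mathbf{z}_{\mathrm{Kato}}$ and $\mathbb{H}^2(T)$ are torsion and have the same characteristic ideal.
\end{conj}

\section{From Kato's Euler system to Kurihara numbers}\label{sec:kurihara}
Here we prove Theorem \ref{thm:main}.(1). The plan is that of \cite[\S5 and \S7]{KKS}, but a bound on denominators replaces the computation of the image of $\exp^*$.

\subsection{A bound for the dual exponential map}
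\begin{lem}\label{lem:integral}
If $K$ is unramified at $p$ and $z\in\rH^1(K,T)$, then $p\,(\exp^*z)^+\in\Zbar\,\Omega_f^+\gamma$.
\end{lem}
\begin{proof}
Let $X$ be the smooth model of $X_1(N)$ over the integers of the completion $K_v$, and let $J$ be its Jacobian. All stable lattices in $V_{\fbar}$ are homothetic, and the assertion is unchanged if $z$ and $\gamma$ are scaled together. So we may replace $T_{\fbar}$ by the $\fbar$-eigenlattice in $\rH^1(X_1(N),\cO)$. Then $T\subseteq T_pJ\otimes\cO$.

Since $p>2$ and $K_v$ is unramified, the exponential of $J$ converges on $p\,\mathrm{Lie}(J)$. The map $\exp^*$ is its transpose under the local Tate pairing \cite[Example 3.11]{BK}, and this pairing is integral. Thus
\[
\mathrm{Tr}_{K_v/\Q_p}\left\langle\exp^*\rH^1(K_v,T_pJ),\ p\,\mathrm{Lie}(J)\right\rangle\subseteq\Z_p .
\]
The different of $K_v$ is trivial and $\mathrm{Lie}(J)$ is dual to $\rH^0(X,\Omega^1)$. Therefore $p\exp^*z$ is a regular differential on $X_{\Zbar}$.

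The involution $w_N$ is an automorphism of $X_{\Zbar}$, and $w_N^*\omega_f$ spans the $\fbar$-eigenspace of differentials. Write $p\exp^*z=t\,w_N^*\omega_f$. Then $t\omega_f$ is regular, so its first Fourier coefficient $t$ lies in $\Zbar$. Finally, $\omega_f^+/\Omega_f^+$ is an integral Betti class and $w_N$ commutes with complex conjugation. Hence $(w_N^*\omega_f)^+\in\cO\,\Omega_f^+\gamma$.
\end{proof}

\subsection{Mazur--Tate elements and their derivatives}
\begin{prop}\label{prop:indivisible}
Suppose that $\widetilde{\delta}_n\neq0$. If $z\in\rH^1(\Q(n),T)$ and $\Theta(z)=U\,\Theta(z_{\Q(n)})$ with $U\in\cO[G_n]^\times$, then $D_nz\notin\lambda\rH^1(\Q(n),T)$.
\end{prop}
\begin{proof}
For $m\mid n$, define elements of $\Zbar[G_m]\subseteq\Zbar[G_n]$ by
\[
\theta_m=\sum_{a\in(\Z/m\Z)^\times}\left[\frac am\right]^+\sigma_a,\qquad
\mathfrak{g}_m=\sum_{a\in(\Z/m\Z)^\times}e^{2\pi ia/m}\sigma_a .
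\]
By (NA$'$), $p-a_p\sigma_p^{-1}+\psi(p)\sigma_p^{-2}$ is a unit of the local ring $\cO[G_m]$. By Lemma \ref{lem:integral}, the map
\[
\Phi_m=\frac{\mathfrak{g}_m}{p-a_p\sigma_p^{-1}+\psi(p)\sigma_p^{-2}}\cdot\frac{p\,\Theta}{\Omega_f^+}
\]
sends $\rH^1(\Q(m),T)$ into $\Zbar[G_m]$. Put $\theta'_m=\Phi_m(z_{\Q(m)})$.

We compare $\theta_n$ and $\theta'_n$ by changing Euler factors, as in \cite[\S9.6]{Rub}. For $\ell\mid n$, view $\sigma_\ell$ in $G_{n/\ell}\subseteq G_n$ and put
\[
F_\ell=a_\ell-\sigma_\ell-\psi(\ell)\sigma_\ell^{-1},\qquad F'_\ell=-\sigma_\ell P_\ell .
\]
Then $F_\ell\equiv F'_\ell\pmod{\ell-1}$. The Hecke relation
\[
a_\ell[r]^+=\sum_{b=0}^{\ell-1}\left[\frac{r+b}{\ell}\right]^++\psi(\ell)[\ell r]^+
\]
shows that $\theta_{m\ell}$ projects to $F_\ell\theta_m$. Since $\mathfrak{g}_{m\ell}$ projects to $-\sigma_\ell\mathfrak{g}_m$, formula \eqref{eq:erl} shows that $\theta'_{m\ell}$ projects to $F'_\ell\theta'_m$. A character $\chi$ of $G_n$ is even. If its conductor is $t$, then Birch's formula and \eqref{eq:erl} give
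\[
\chi(\theta_t)=\chi(\mathfrak{g}_t)\,L(f,\chi^{-1},1)/\Omega_f^+=\chi(\theta'_t).
\]
Let $e_\ell=|G_\ell|^{-1}\sum_{\sigma\in G_\ell}\sigma$. It follows that
\[
\theta_n=\sum_{m\mid n}\theta'_m\prod_{\ell\mid n/m}(F_\ell-F'_\ell)e_\ell ,
\]
because $\chi$ sends both sides to $\chi(\theta_t)\prod_{\ell\mid n/t}\chi\big(F'_\ell+(F_\ell-F'_\ell)\big)$. Each factor $(F_\ell-F'_\ell)e_\ell$ is integral, and $D_\ell$ multiplies it by $(\ell-1)(\ell-2)/2\equiv0\pmod p$. Hence
\[
D_n\theta_n\equiv D_n\theta'_n=U^{-1}\Phi_n(D_nz)\pmod p .
\]

If $\lambda$ divided $D_nz$, then $D_n\theta_n$ would vanish in $\F[G_n]$. But $D_n=\sum_a\big(\prod_{\ell\mid n}\log_\ell a\big)\sigma_a$ in $\F[G_n]$, so the coefficient of the identity in $D_n\theta_n$ is
\[
(-1)^\nu\,[\Q(\mu_n):\Q(n)]\,\widetilde{\delta}_n\neq0.\qedhere
\]
\end{proof}

\section{From Kato's Euler system to maximal minors}\label{sec:div}
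This section replaces the theory of Kolyvagin systems. About Kato's classes it uses only the norm relation and \eqref{eq:ann}.

\begin{thm}\label{thm:div}
$z_n\in\Lambda_n\Delta_n$.
\end{thm}

By \eqref{eq:cramer} and the next lemma, this would be clear if the minors generated an ideal of height two. We will reach that situation by adding variables, along which $z_n$ deforms because it belongs to an Euler system.

\subsection{Reduction to height one primes}
\begin{lem}\label{lem:hartogs}
Let $v$ and $\Delta$ be vectors over a Cohen--Macaulay local ring $\cS$, at least one of which has zero annihilator. If $Iv\subseteq\cS\Delta$ for an ideal $I$ contained in no prime of height at most one, then $v\in\cS\Delta$.
\end{lem}
\begin{proof}
We may assume $I\neq\cS$. Choose a regular sequence $s_1,s_2$ in $I$ and write $s_iv=t_i\Delta$. The annihilator of $\Delta$ kills $v$, so it is zero. Thus $s_2t_1=s_1t_2$. It follows that $t_1=s_1\alpha$ for some $\alpha$, and $v=\alpha\Delta$.
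\end{proof}

For a height one prime $\fp$ of $\Lambda_m$, let $\cD$ be the normalization of $\Lambda_m/\fp$. It is a complete discrete valuation ring with finite residue field. Let $\pi$ be a uniformizer and $k$ the fraction field, which may have characteristic $p$.

\begin{prop}\label{prop:local}
Let $m\mid n$, $R=\Lambda_m$, and let $\fp\subset R$ be a height one prime with $\rH^0(\Q_\ell,T_\cD^*)=0$ for all $\ell\mid m$. Then $z_m\in R_\fp\Delta_m$.
\end{prop}

\begin{proof}[Reduction of Theorem \ref{thm:div} to Proposition \ref{prop:local}]
Apply Lemma \ref{lem:hartogs} and \eqref{eq:ann} with $I=\{s:sz_n\in\Lambda_n\Delta_n\}$. It then suffices to prove the theorem after localizing at each height one prime $\fp\subset\Lambda_n$.

If $p\in\fp$, then $\cD=\Lambda/\lambda$. Each $G_{\Q_\ell}$ has finite image on $\overline{T}$ and infinite image in $\cD^\times$, so one of its elements acts on $T^*_\cD$ by a scalar other than $1$. The proposition applies with $m=n$.

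If $p\notin\fp$, let $m$ be the product of the primes $\ell\mid n$ for which $G_\ell\to k^\times$ is non-trivial. Inertia at these primes acts on $T^*_\cD$ by non-trivial scalars, so the proposition applies to the image of $\fp$ in $\Lambda_m$. The kernel of $\Lambda_n\to\Lambda_m$ is killed by $\sum_{\sigma\in G_{n/m}}\sigma\notin\fp$, so the two rings have the same localization at $\fp$. There $z_n$ and $\Delta_n$ become, up to units, $Pz_m$ and $P\Delta_m$ with the same $P=\prod_{\ell\mid n/m}P_\ell$.
\end{proof}

The rest of this section proves Proposition \ref{prop:local}. Write $M=M_m$.

\subsection{Commutator pairings}
Let $\cU=\rH^1_m(\cD)$. Let $\cY\subseteq\rH^1(\Q,T_\cD^*)$ consist of the classes which are locally trivial at the primes dividing $pm$ and unramified elsewhere. We have $\rH^0(\Q_v,T^*_\cD)=0$ for all $v\mid pm$, by hypothesis and Lemma \ref{lem:conditions}.(1). Poitou--Tate duality \cite[Chapters I and II]{Mil}, applied modulo the powers of $\pi$, therefore gives
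\[
\cY\simeq\mathrm{Hom}_\cD(\rH^2_m(\cD),\cD).
\]
So $\cY$ is free of some rank $e$, and $\cU$ is free of rank $e+1$ by \eqref{eq:matrix}. If $e=0$, some maximal minor of $M$ is a unit of $R_\fp$, and \eqref{eq:cramer} proves the proposition. Assume $e\geq1$.

As $\tau-1$ acts by the unit $-2$, each class in $\cU$ or $\cY$ contains a unique cocycle vanishing at $\tau$. We identify classes with these cocycles. Let $\cG$ be the kernel of $G'$ on $T$. On $\cG$ the cocycles are $G_\Q$-equivariant homomorphisms. Fix a basis of $\Z_p(1)$, and for $g,h\in\cG$ define
\[
\beta_{g,h}:\cU\times\cY\to\cD,\qquad\beta_{g,h}(u,y)=\langle u(g),y(h)\rangle-\langle u(h),y(g)\rangle .
\]

\begin{lem}\label{lem:generic}
For non-zero $u\in\cU\otimes\kbar$ and $y\in\cY\otimes\kbar$, some $\beta_{g,h}(u,y)$ is non-zero.
\end{lem}
\begin{proof}
The element $\tau$ is central in $G_\Q/\cG$. If $u$ vanished on $\cG$, we would have $u(s)=u(s\tau)=u(\tau s)=-u(s)$ for all $s$. Hence $u|_\cG\neq0$, and likewise $y|_\cG\neq0$.

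Put $V=T_\cD\otimes\kbar$ and $V^*=T^*_\cD\otimes\kbar$. They are irreducible under $G'$ by Lemma \ref{lem:conditions}.(2). The span $W\subseteq V\oplus V^*$ of the vectors $(u(g),y(g))$, $g\in\cG$, is $G'$-stable, so it surjects onto both factors.

Suppose that all $\beta_{g,h}(u,y)$ vanish. Then $W$ is isotropic for the standard symplectic form on $V\oplus V^*$, so $\dim W\leq2$. Thus $W$ is the graph of a $G'$-isomorphism $\phi:V\to V^*$, and isotropy says that $\langle v,\phi v'\rangle$ is symmetric. But by Schur's lemma every $G'$-invariant bilinear form on $V$ is a multiple of the determinant, which is alternating. This is impossible, as $2\neq0$ in $k$.
\end{proof}

Choose $\beta_i=\beta_{g_i,h_i}$ ($1\leq i\leq r$) spanning all these forms over $k$. Write $\beta_a=\sum a_i\beta_i$ for a vector $a=(a_i)$. By Lemma \ref{lem:generic}, for each $y\neq0$ the map $a\mapsto\beta_a(\cdot,y)$ sends $\kbar^r$ onto the dual of $\cU\otimes\kbar$. Hence
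\[
Z=\{a\in\kbar^r:\beta_a(\cdot,y)=0\text{ for some }y\neq0\}=\{a\in\kbar^r:\mathrm{rank}\,\beta_a<e\}
\]
is the image of a vector bundle of rank $r-e-1$ over $\mathbb{P}^{e-1}$, and
\begin{equation}\label{eq:codim}
\dim Z\leq r-2 .
\end{equation}
This is the usual dimension count for $1$-generic matrices \cite{Eis}.

\subsection{Auxiliary primes}
We now show that $\beta_a$ obstructs first-order deformations along suitable tame characters. Write $B[\varepsilon]$ for the dual numbers over $B$.

\begin{lem}\label{lem:primes}
For every $j\geq1$ there are distinct primes $q_1,\dots,q_r\nmid cANpm$, with each $P_{q_i}$ a unit, and surjections $\chi_i:G_{q_i}\to\Z/p^j\Z$, with the following property.

Put $Q=q_1\cdots q_r$. Let $B$ be a finite $\cD/\pi^j$-algebra, $a\in B^r$, and $\chi=\sum a_i\chi_i$. Make $B[\varepsilon]$ an algebra over $\Lambda_{mQ}=R[G_Q]$ by $g\mapsto1+\chi(g)\varepsilon$. If the class of $u\in\cU\otimes B$ lifts to $\rH^1_{mQ}(B[\varepsilon])$, then $\beta_a(u,y)=0$ in $B$ for all $y\in\cY$.
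\end{lem}
\begin{proof}
\emph{A cochain.} For $u\in\cU$ and $y\in\cY$, the class of $u\cup y$ in $\rH^2(\Q,(\cD/\pi^j)(1))$ is locally trivial. Indeed, $y$ is trivial at $v\mid pm$, both classes are unramified at the other primes, and $p$ is odd. The coefficient module is a sum of groups $\mu_{p^i}$, so the Hasse principle for the Brauer group gives a continuous cochain $b=b_{u,y}$ with $db=u\cup y$. Choose it for pairs of basis vectors and extend bilinearly. For $s,t\in G'$ we have
\[
b(st)=b(s)+b(t)-\langle u(s),s\,y(t)\rangle .
\]
So $b$ is a homomorphism on the closure of $\tau^{\Z}$, and $b(\tau)=0$ because the order of $\tau$ is prime to $p$. For $g,h\in\cG$, both $u$ and $y$ vanish at $[g,h]=ghg^{-1}h^{-1}$, and
\[
b([g,h])=b(gh)-b(hg)=-\beta_{g,h}(u,y).
\]
The element $s_i=\tau[g_i,h_i]$ thus satisfies
\begin{equation}\label{eq:values}
u(s_i)=0,\qquad y(s_i)=0,\qquad b(s_i)=-\beta_i(u,y).
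\end{equation}

\emph{The primes.} Let $L/\Q$ be a finite Galois extension containing $\mu_{p^j}$ through which the action on $T_{\cD/\pi^j}$ and all the cochains $u,y,b$ modulo $\pi^j$ factor. Let $S$ be the set of primes which divide $Npm$ or ramify in $L$. Choose distinct large primes $q_i$, and decomposition groups at them, with Frobenius $s_i$ on $L(v^{1/p^j}:v\in S)$.

The group $G'$ fixes $\mu_{p^j}$ and acts on these radicals through an abelian $p$-group, so $s_i$ fixes them. Hence $q_i\equiv1\pmod{p^j}$, and every $v\in S$ is a $p^j$-th power modulo $q_i$. Surjections $\chi_i$ therefore exist and vanish on $G_{\Q_v}$ for $v\in S$. As $s_i$ acts on $T$ by $-1$, the residue of $P_{q_i}$ in $\F$ is $4$.

Since $\chi_i$ is totally ramified at $q_i$, local duality lets us scale it so that
\[
\mathrm{inv}_{q_i}(\chi_i\cup b')=-b'(\Fr_{q_i})
\]
for every unramified homomorphism $b':G_{\Q_{q_i}}\to\mu_{p^j}\simeq\Z/p^j\Z$.

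\emph{Reciprocity.} A lift of $u$ is represented by a cocycle $u+\varepsilon w$, and the cocycle condition reads $dw=\chi\cup u$. Therefore
\[
\xi=w\cup y+\chi\cup b
\]
is a $2$-cocycle with values in $B(1)$. We compute its local invariants.
\begin{itemize}
\item If $v\notin S$ and $v\nmid Q$, all four cochains are unramified at $v$, so $\mathrm{inv}_v\xi=0$.
\item If $v\in S$, then $\chi$ vanishes on $G_{\Q_v}$. There $w$ is a cocycle and $\xi=w\cup y$. Either $v\mid pm$ and $y$ is trivial, or both classes are unramified. So $\mathrm{inv}_v\xi=0$.
\item If $v=q_i$, then \eqref{eq:values} shows that $y$ vanishes on $G_{\Q_v}$ and that $b$ is an unramified homomorphism there. The $\chi_{i'}$ with $i'\neq i$ are unramified at $v$. So $\mathrm{inv}_v\xi=a_i\beta_i(u,y)$.
\end{itemize}
The invariants add up to zero, which is the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
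Write $x=(x_1,\dots,x_r)$. For each $j$, choose $Q$ and $\chi_i$ by Lemma \ref{lem:primes}, and consider the map
\[
\Lambda_{mQ}\to R\llbracket x\rrbracket/J_j,\qquad g\mapsto\prod_i(1+x_i)^{\chi_i(g)}\quad(g\in G_Q),
\]
where $J_j$ is generated by the $(1+x_i)^{p^j}-1$. Choose $M_{mQ}$ lifting $M$, by Lemma \ref{lem:minors}.(3). Lift the images of $M_{mQ}$ and $(\prod_iP_{q_i})^{-1}z_{mQ}$ to a matrix $M^{(j)}(x)$ and a vector $z^{(j)}(x)$ over $R\llbracket x\rrbracket$. Their values at $x=0$ are $M$ and $z_m$, and their product vanishes modulo $J_j$.

The ring $R\llbracket x\rrbracket$ is compact and $J_j\to0$. Along a subsequence we obtain limits $M(x)$ and $z(x)$ with
\[
M(0)=M,\qquad z(0)=z_m,\qquad M(x)z(x)=0 .
\]
Let $I$ be the ideal of $\cS=R_\fp\llbracket x\rrbracket$ generated by the maximal minors of $M(x)$. We show that $I$ has height at least two.

For $a\in\kbar^r$, the derivative of $M(x)$ at $0$ in the direction $a$ induces a map
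\[
\partial_a:\cU\otimes\kbar=\ker(M\otimes\kbar)\to\mathrm{coker}(M\otimes\kbar)
\]
from a space of dimension $e+1$ to one of dimension $e$. We claim that
\begin{equation}\label{eq:kernel}
\partial_au=0\ \Rightarrow\ \beta_a(u,\cdot)=0 .
\end{equation}
Indeed, $\partial_au=0$ means that $M(\varepsilon a)(u+\varepsilon w)=0$ for some vector $w$. After scaling, $a$, $u$, and $w$ have entries in the ring of integers $\cD'$ of a finite extension of $k$. Fix $t\geq1$ and put $B=\cD'/\pi^t$. For large $j\geq t$ in the subsequence, $M^{(j)}(\varepsilon a)(u+\varepsilon w)=0$ over $B[\varepsilon]$. By \eqref{eq:matrix}, $u$ then lifts to $\rH^1_{mQ}(B[\varepsilon])$, and Lemma \ref{lem:primes} gives $\beta_a(u,\cdot)\equiv0\pmod{\pi^t}$. As $t$ is arbitrary, \eqref{eq:kernel} follows.

For $a\notin Z$ the left kernel of $\beta_a$ is a line, so $\partial_a$ is surjective by \eqref{eq:kernel}. Over $k\llbracket x\rrbracket$, row and column operations split $M(x)$ into an identity block and an $e\times(e+1)$ block with no constant term and with linear part $a\mapsto\partial_a$. The degree $e$ parts of the maximal minors of the latter block have no common zero outside $Z$. By \eqref{eq:codim}, they have no common factor. Taking initial forms, we see that the minors have no common factor in the factorial ring $k\llbracket x\rrbracket$. Hence
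\[
\dim\cS/I\leq\dim R_\fp+\dim k\llbracket x\rrbracket/Ik\llbracket x\rrbracket\leq1+(r-2).
\]

The ring $\cS$ is Cohen--Macaulay of dimension $r+1$, so $I$ has height at least two. In particular $\Delta(M(x))$ has zero annihilator. By \eqref{eq:cramer} and Lemma \ref{lem:hartogs}, $z(x)\in\cS\,\Delta(M(x))$. Setting $x=0$ gives $z_m\in R_\fp\Delta_m$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Part (1) is Proposition \ref{prop:indivisible} with $U=1$.

For (2), write $z_n=\alpha\Delta_n$ by Theorem \ref{thm:div}. The entries of $M_n$ lie in $\fm$, and $d_n\geq\nu$ by Lemma \ref{lem:minors}.(2). So the entries of $\Delta_n$ lie in $\fm^\nu$.

Suppose that $\alpha\in\fm$. Then the entries of $z_n$ lie in $\fm^{\nu+1}$. The image of $\fm^{\nu+1}$ in $\F[G_n]$ is generated by monomials of degree $\nu+1$ in the $\nu$ elements $\sigma_{\eta_\ell}-1$. Each such monomial has a repeated factor, and is killed by $D_n$ because
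\[
(\sigma_{\eta_\ell}-1)^2D_\ell=(\ell-1)(\sigma_{\eta_\ell}-1)\equiv0\pmod p .
\]
Thus $D_nz_{\Q(n)}=\lambda v$ for some $v\in\cO[G_n]^{d_n+1}$. As $\lambda$ is not a zero divisor, $M_nv=0$, so $v\in\rH^1(\Q(n),T)$. This contradicts (1). Hence $\alpha$ is a unit.

Project to $\Lambda$ and cancel the non-zero element $\prod_{\ell\mid n}P_\ell$, using the norm relation and Lemma \ref{lem:minors}.(1). We obtain $\Lambda z_1=\Lambda\Delta_1$, and $\Delta_1\neq0$ by \eqref{eq:ann}.

Let $g$ be the greatest common divisor of the entries of $\Delta_1$ in the factorial ring $\Lambda$. These entries generate the Fitting ideal of $\mathbb{H}^2(T)=\mathrm{coker}\,M_1$. So this module is torsion with characteristic ideal $(g)$. The module $\mathbb{H}^1(T)=\ker M_1$ has rank one, so it is generated by the vector $\Delta_1/g$, whose entries are coprime. Therefore
\[
\mathrm{char}_\Lambda\left(\mathbb{H}^1(T)/\Lambda\mathbf{z}_{\mathrm{Kato}}\right)=(g)=\mathrm{char}_\Lambda\left(\mathbb{H}^2(T)\right).
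\]
This proves (2). \qed

\begin{rem}\label{rem:imprimitive}
In \cite{KKS}, part (1) is stated for an imprimitive class $c^+_{\Q(\mu_n)}$ over $\Q(\mu_n)$. Its corestriction $z$ to $\Q(n)$ satisfies $\Theta(z)=U\,\Theta(z_{\Q(n)})$. Here $U$ is a unit times the factors $1-a_qq^{-1}\sigma_q^{-1}$ removed at the primes $q\mid N$. Those listed in \cite[\S7.1]{KKS} have $q\,\Vert\,N$ and $a_q=\pm1$, and ($N$-imp) says exactly that they are units. So Proposition \ref{prop:indivisible} shows that $\lambda$ does not divide $D_nz$, and hence does not divide $D_nc^+_{\Q(\mu_n)}$.

When $\psi$ is non-trivial, there may be further primes $q\mid N$ with $a_q\neq0$. If their factors are removed as well, ($N$-imp) must be read as $a_q\not\equiv q\pmod\lambda$ for all $q\mid N$. Indeed, the proof above shows that $\lambda$ divides $D_nUz_{\Q(n)}$ for every non-unit $U$. Part (2) needs no such condition.
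\end{rem}

\end{document}
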